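\documentclass[12pt,a4paper]{article}
\usepackage[margin=25mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,booktabs,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\ii}{\mathrm i}
\newcommand{\cP}{\mathcal P}
\newcommand{\cH}{\mathcal H}
\newcommand{\cD}{\mathcal D}
\renewcommand{\Re}{\operatorname{Re}}
\setlist[enumerate]{label=\textup{(\roman*)},itemsep=2pt}

\title{Structure and number of three-valued decimations via digit sums and random switching}
\author{Claude}
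\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $q=p^n$. Niho decimations and decimations with three-valued cross-correlation have one property in common: all their Weil sums are divisible by $\sqrt q$. We prove that every exponent $d$ with this property satisfies $d\beta\equiv\alpha\pmod{q-1}$, where $\beta\not\equiv0$ and each of $\alpha,\beta$ is a sum of at most $C$ terms $\pm p^a$. The constant $C$ depends only on $p$. We also count these exponents. For odd $n$ there are at most $\exp(O(n^{3/4}\log^2n))$ of them, and only polynomially many in $n$ when $2^n-1$ is prime and $p=2$. For even $n$ there are $q^{1/2+o(1)}$, so the Niho exponents already have the largest possible order of growth. The results apply to all three-valued decimations, all almost bent power functions and all planar monomials.
\end{abstract}

\section{Introduction}\label{sec:intro}

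Let $p$ be a prime, $q=p^n>2$ and $N=q-1$, and let $\psi$ be the canonical additive character of $\F_q$. For a positive integer $d$, regarded modulo $N$, put
\begin{equation}\label{eq:W}
W_d(a,b)=\sum_{x\in\F_q}\psi(bx^d+ax),\qquad a,b\in\F_q.
\end{equation}
If $\gcd(d,N)=1$, the numbers $W_d(a,1)-1$ with $a\ne0$ are the values of the cross-correlation between an m-sequence of period $N$ and its $d$-decimation. Unless $d$ is congruent to a power of $p$, at least three values occur~\cite{Helleseth}. Decimations with few values have been sought since the 1960s for their use in sequence design, coding theory and cryptography; see the survey~\cite{KatzSurvey}.

Many of the known examples go back to Niho~\cite{Niho}. For even $n$ and $d=s(\sqrt q-1)+1$ he showed that each Weil sum is $\sqrt q$ times an integer, obtained by counting roots on the unit circle. This reduction has given the correlation distribution for one value of $s$ after another~\cite{DFHR,HKL}. The latest cases are $s=4$, due to Xiong and Yan~\cite{XY}, and $4s\equiv5\pmod{\sqrt q+1}$, due to Xia, Li, Zeng and Helleseth~\cite{XLZH}. Outside the Niho class, K\"olsch~\cite{Kolsch} recently determined the Walsh spectrum of the Dobbertin exponent.

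Behind these computations lies the opposite question: which exponents \emph{can} have a good spectrum? For three-valued decimations the known list is short, and it is expected to be complete. For almost bent power functions this is a conjecture of Dobbertin, checked by computer for $n\le33$ in~\cite{LL}. Hernando and McGuire~\cite{HM} classified the exponents that are almost perfect nonlinear over infinitely many fields, and Zieve~\cite{Zieve} did the same for planar monomials. These theorems require $d$ to be small compared with $q$. For arbitrary $d$, the main tool has been the description of $p$-adic valuations by digit sums. It gives necessary conditions on $d$~\cite{CCD}, it was used to prove the Welch and Niho conjectures~\cite{HX}, and it shows that the valuation defined below is at most $2n/3$ for every nondegenerate decimation~\cite{KLLS}. We know of no earlier result that restricts the shape of an arbitrary three-valued decimation to boundedly many digits, or bounds the number of such decimations by $q^{o(1)}$.

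In this paper we prove both. Let $v_p$ be the $p$-adic valuation with $v_p(p)=1$, and set
\[
V(d)=\min\{v_p(W_d(a,b)):a,b\in\F_q^*\}.
\]
We call $d$ \emph{$\sqrt q$-divisible} if $V(d)\ge n/2$. Niho exponents, three-valued decimations and planar exponents are all of this kind (Lemma~\ref{lem:classes}). The \emph{signed weight} $\|t\|$ of $t\in\Z_N=\Z/N\Z$ is the least number of terms $\pm p^a$, repetitions allowed, whose sum is $t$. Throughout the paper, the constants implied by $O$ and $\ll$ depend only on $p$.

\begin{theorem}\label{thm:structure}
For every prime $p$ there is an integer $C$ with the following property. If $q=p^n>2$ and $d$ is $\sqrt q$-divisible, then there are $\alpha,\beta\in\Z_N$ such that
\[
d\beta=\alpha,\qquad \beta\ne0,\qquad \|\alpha\|\le C,\qquad \|\beta\|\le C.
\]
If $n$ is prime, then moreover $\gcd(\beta,N)\le\exp\bigl(O(n^{C/(C+1)})\bigr)$, so this relation determines $d$ modulo a divisor of $N$ of size $N^{1-o(1)}$.
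\end{theorem}

\begin{theorem}\label{thm:count}
Let $n\ge2$, and let $A(n)$ be the number of $\sqrt q$-divisible exponents modulo $N$.
\begin{enumerate}
\item If $n$ is odd, then $A(n)\le\exp\bigl(O(n^{3/4}\log^2n)\bigr)$.
\item If $n$ is even, then $\varphi(\sqrt q+1)\le A(n)\le\sqrt q\,\exp\bigl(O(n^{3/4}\log^2n)\bigr)$, where $\varphi$ is Euler's function.
\item If $p=2$ and $2^n-1$ is prime, then $A(n)\le(2n+1)^{2C}$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:three}
Theorem~\ref{thm:structure} and the upper bounds in Theorem~\ref{thm:count} hold for the decimations with three-valued cross-correlation, for the almost bent exponents and for the planar exponents. In particular, for fixed $p$ and odd $n$, each of these classes has $q^{o(1)}$ members.
\end{corollary}

These results do not prove that the known list is complete. They reduce the search to exponents of bounded shape, with a constant $C$ that is effective but large.

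The proofs start from Stickelberger's theorem. It shows that if $d$ is $\sqrt q$-divisible and $j$ has few digits, then the digit sum of $dj$ cannot be much above its mean value. For a random sparse $j$, the digits of $dj$ are nearly independent unless $d$ satisfies a short relation, and we use their fluctuations to contradict this bound. Three ideas are borrowed. The estimate of Fourier coefficients modulo $p^n-1$ by digit changes follows Chung, Diaconis and Graham~\cite{CDG}. The switching step in Section~\ref{sec:switch} is modelled on the ``unbalancing lights'' argument~\cite[Sec.~2.5]{AS}. The test polynomial in Section~\ref{sec:count} is of the kind used by Tiet\"av\"ainen~\cite{Tiet} to bound the covering radius of a code by its dual distance.

Section~\ref{sec:prelim} collects the facts about digit sums and signed weights that we need. Section~\ref{sec:indep} studies the digits of $dj$ when $d$ has no short relation. Theorem~\ref{thm:structure} is proved in Section~\ref{sec:switch} and Theorem~\ref{thm:count} in Section~\ref{sec:count}. Section~\ref{sec:conclusion} describes what remains open, and four elementary lemmas are proved in the Appendix.

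\section{Preliminaries}\label{sec:prelim}

For $t\in\Z_N$, let $\langle t\rangle\in[0,1)$ be the fractional part of $t/N$, and let $e(t)=\exp(2\pi\ii t/N)$. Since $p^n=1$ in $\Z_N$, exponents of $p$ are read modulo $n$. A sum over such an exponent with no stated range runs over $\Z/n\Z$.

\subsection{Weil sums and digit sums}

Put
\[
w(t)=\sum_a\langle p^at\rangle,\qquad \nu(d)=\min_{j\in\Z_N\setminus\{0\}}\bigl(w(j)+w(-dj)\bigr).
\]
Then $(p-1)w(t)$ is the sum of the base $p$ digits of the least nonnegative residue of $t$. The function $w$ is subadditive, $w(p^a)\le1$, and $w(-t)=n-w(t)$ for $t\ne0$. The following consequence of Stickelberger's theorem is well known; see~\cite{KLLS}.

\begin{lemma}\label{lem:stick}
We have $V(d)\le\nu(d)$, and every $j\in\Z_N$ satisfies
\begin{equation}\label{eq:key}
w(dj)-\frac n2-w(j)\le\frac n2-\nu(d).
\end{equation}
\end{lemma}

\begin{proof}
Let $\omega$ be the Teichm\"uller character of $\F_q$ and $G(\chi)=\sum_{x\ne0}\chi(x)\psi(x)$. Stickelberger's theorem~\cite[Prop.~6.13]{Wash} states that $v_p(G(\omega^{-j}))=w(j)$. For $j\ne0$, inserting \eqref{eq:W} gives
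\[
\sum_{a,b\in\F_q^*}W_d(a,b)\,\omega^{dj}(a)\,\omega^{-j}(b)=N\,G(\omega^{dj})\,G(\omega^{-j}).
\]
Hence $V(d)\le w(j)+w(-dj)$. If $dj\ne0$, then \eqref{eq:key} follows from $w(-dj)=n-w(dj)$. If $dj=0$, it follows from $\nu(d)\le n$, which is seen by comparing $j=1$ and $j=-1$.
\end{proof}

\begin{lemma}\label{lem:classes}
The exponent $d$ is $\sqrt q$-divisible in each of the following cases:
\begin{enumerate}
\item $n$ is even, $\gcd(d,N)=1$ and $d\equiv1\pmod{\sqrt q-1}$;
\item $\gcd(d,N)=1$ and $W_d(a,1)$ takes exactly three values on $\F_q^*$;
\item $x^d$ is almost bent or planar on $\F_q$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\gcd(d,N)=1$ and $b\neq0$, then $W_d(a,b)=W_d(ab^{-1/d},1)$. Case (i) is then Niho's theorem; see~\cite{Niho} and, for all $p$,~\cite{HKL}. Case (ii) is a theorem of Katz~\cite{KatzDiv}: each value of a three-valued $W_d(\cdot,1)$ has valuation at least $n/2$. In case (iii), let $b\neq0$. An almost bent function has $W_d(a,b)\in\{0,\pm\sqrt{2q}\}$ by definition. A planar function has $|W_d(a,b)|^2=q$, and complex conjugation preserves $v_p$ on $\Z[e^{2\pi\ii/p}]$.
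\end{proof}

Corollary~\ref{cor:three} follows from this lemma and the two theorems.

\subsection{Signed weights}

We have $\|s\pm t\|\le\|s\|+\|t\|$ and $\|st\|\le\|s\|\,\|t\|$. An integer $z$ with $|z|<p^\ell$ has $\|z\|\le(p-1)\ell$. At most $(2n+1)^M$ residues have signed weight at most $M$. Let $\cP=\{\pm p^a\}\subset\Z_N$.

\begin{lemma}\label{lem:weight}
For every $t\in\Z_N$,
\[
\sum_a|e(p^at)-1|\le2\pi\|t\|\qquad\text{and}\qquad\sum_a|e(p^at)-1|^2\ge\frac{16\|t\|}{(p+1)^2}.
\]
\end{lemma}

\begin{lemma}\label{lem:reps}
If $n$ is sufficiently large, then $\cP$ has $2n$ elements, and every nonzero element of $\Z_N$ equals $x+x'$ for at most $16$ pairs $(x,x')\in\cP^2$.
\end{lemma}

\subsection{A minorant and a random sparse multiplier}

\begin{lemma}\label{lem:minorant}
For every integer $D\ge2$ there are complex numbers $b_1,\dots,b_{D^2}$ with $|b_h|\le1/h$ and $|b_h-\ii/(\pi h)|\le1/D$ such that
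\[
\langle t\rangle-\frac12\ \ge\ \Re\sum_{h=1}^{D^2}b_h\,e(ht)-\frac1D\qquad\text{for all }t\in\Z_N.
\]
\end{lemma}

\begin{lemma}\label{lem:sparse}
For every integer $k\ge1$ there is a random element $j_0\in\Z_N$ such that $w(j_0)\le k$ always, $pj_0$ has the same distribution as $j_0$, and
\[
|\E\,e(tj_0)|\le\exp\left(-\frac{2k\|t\|}{(p+1)^2n}\right)\qquad\text{for all }t\in\Z_N.
\]
\end{lemma}

The proofs of Lemmas~\ref{lem:weight}--\ref{lem:sparse} are in the Appendix.

\section{Exponents without a short relation}\label{sec:indep}

Let $T\ge102$ be an integer, to be fixed in Section~\ref{sec:switch} in terms of $p$. Define
\begin{equation}\label{eq:L}
L=\min\{\|d\beta\|:\beta\in\Z_N\setminus\{0\},\ \|\beta\|\le T\}.
\end{equation}
Our aim is to bound $L$ when $d$ is $\sqrt q$-divisible. In this section and the next, $L$ is assumed to be sufficiently large in terms of $p$ and $T$. Since $L\le\|d\|\le(p-1)n$, the degree $n$ is then large too. In particular, an integer $h$ with $1\le h\le L^2$ represents an element of $\cP$ only if it is a power of $p$. The implied constants do not depend on $T$.

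\subsection{Light frequencies}

Put $L_1=L^{19/20}$, and call $\gamma\in\Z_N$ \emph{light} if $\|d\gamma\|<L_1$. The negative of a light element is light. Since $4L_1\le L$, the definition of $L$ gives the following rule:
\begin{equation}\label{eq:rule}
\text{if $\gamma$ is a sum of at most four light elements and $\|\gamma\|\le T$, then $\gamma=0$.}
\end{equation}
We first show that small integers are not light, even if they have many digits.

\begin{lemma}\label{lem:integers}
Every integer $h$ with $1\le h\le2L^2$ satisfies $\|dh\|\ge2L_1$.
\end{lemma}

\begin{proof}
Let $\ell=\lfloor L^{1/25}\rfloor$, so that $\ell<n$ and $\binom\ell{51}>2L^2$. Among the sums of $51$ distinct powers $p^a$ with $0\le a<\ell$, two are congruent modulo $h$. Their difference is an integer $hz$ with $0<|hz|<p^\ell$. Thus $hz\ne0$ in $\Z_N$ and $\|hz\|\le102\le T$. It follows that
\[
L\le\|dhz\|\le\|dh\|\,\|z\|\le(p-1)L^{1/25}\|dh\|.
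\]
Hence $\|dh\|\ge L^{24/25}/(p-1)\ge2L_1$.
\end{proof}

\begin{lemma}\label{lem:light}
Let $h$ be an integer with $1\le h\le L^2$.
\begin{enumerate}
\item There is at most one $x\in\cP$ for which $h-x$ is light. If it exists, we call it $x_h$.
\item There are at most $16$ pairs $(x,x')\in\cP^2$ for which $h-x-x'$ is light.
\item Let $\cH$ be the set of those $h\le L^2$ which are not powers of $p$ and for which $x_h$ exists. Then $\sum_{h\in\cH}1/h\ll T^{-1/2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows by applying \eqref{eq:rule} to the difference of two such elements. In the same way, all pairs in (ii) have the same sum $x+x'$. This sum is nonzero because $h$ is not light, so Lemma~\ref{lem:reps} applies.

For (iii), let $h\in\cH$. Then $h-x_h$ is light and nonzero, so $\|h-x_h\|>T$ by \eqref{eq:rule}. Hence $h\ge T$. The map $h\mapsto x_h$ is injective on $\cH$, since $x_h=x_{h'}$ gives $\|d(h-h')\|<2L_1$, and then $h=h'$ by Lemma~\ref{lem:integers}.

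Now fix an integer $s$, and consider the pairs $(h,h')\in\cH^2$ with $h+h'=s$. For each of them, $s-(x_h+x_{h'})$ is a sum of two light elements. Therefore $x_h+x_{h'}\ne0$ by Lemma~\ref{lem:integers}, and $x_h+x_{h'}$ is the same for all these pairs by \eqref{eq:rule}. By Lemma~\ref{lem:reps} and injectivity, there are at most $16$ pairs. Summing over $s\le2X$ gives $|\cH\cap[1,X]|^2\le32X$ for all $X\geq1$. As every element of $\cH$ is at least $T$, partial summation proves (iii).
\end{proof}

\subsection{Moments of a test statistic}

Fix $\beta$ attaining the minimum in \eqref{eq:L}. Put
\[
\alpha=d\beta,\qquad c_a=e(p^a\alpha)-1,\qquad\lambda=L^{-5/6},\qquad k=\lceil nL^{-9/10}\rceil.
\]
Thus $\|\alpha\|=L$, $\sum_a|c_a|\le2\pi L$ and $k\le2nL^{-9/10}$. For $Y\in\Z_N$ and $u\in\Z/n\Z$, define
\begin{equation}\label{eq:y}
y_u=y_u(Y)=\lambda\,\Re\Bigl(\ii\sum_ac_{a+u}\,e(p^aY)\Bigr).
\end{equation}
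Up to a positive factor, this is the first Fourier approximation to $w(Y+p^u\alpha)-w(Y)$. It will tell us whether adding $p^u\alpha$ is likely to increase the digit sum.

\begin{proposition}\label{prop:moments}
Let $j_0$ be as in Lemma~\ref{lem:sparse}, let $t_0\in\Z_N$ be fixed, and put $Y=dj_0+t_0$. For $1\le h\le L^2$ and all $u,v$, the following hold.
\begin{enumerate}
\item Each of $\E\,e(hY)$, $\E\,e(hY)y_uy_v$ and $\E|y_u|^3$ is $O(1/L)$.
\item $\E\,e(hY)y_u=\lambda\mu_h(u)+O(1/L)$, where
\[
\begin{cases}
\mu_h(u)=-\frac\ii2\,\overline{c_{u+t}},&\text{if }h=p^t,\\
|\mu_h(u)|\le\frac12|c_{u+a}|,&\text{if }h\in\cH\text{ and }x_h=\pm p^a,\\
\mu_h(u)=0,&\text{otherwise.}
\end{cases}
\]
\end{enumerate}
\end{proposition}

\begin{proof}
Write $y_u=\lambda\sum_{x\in\cP}\kappa_u(x)e(-xY)$, where
\[
\kappa_u(p^a)=-\tfrac\ii2\,\overline{c_{a+u}},\qquad\kappa_u(-p^a)=\tfrac\ii2\,c_{a+u}.
\]
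Then $|\kappa_u(x)|\le1$ and $\sum_x|\kappa_u(x)|\le2\pi L$. If $\gamma$ is not light, Lemma~\ref{lem:sparse} gives
\[
|\E\,e(\gamma Y)|\le\exp\bigl(-2L^{1/20}/(p+1)^2\bigr)\le L^{-5}.
\]
So when we expand a product of $r\le4$ of the $y_u$, with or without a factor $e(hY)$, the frequencies that are not light contribute $O(\lambda^r/L)$ to the expectation.

By Lemma~\ref{lem:integers}, $h$ is not light, so $\E\,e(hY)=O(1/L)$. By Lemma~\ref{lem:light}(ii), $\E\,e(hY)y_uy_v\ll\lambda^2\le1/L$. By Lemma~\ref{lem:light}(i), part (ii) holds with
\[
\mu_h(u)=\kappa_u(x_h)\,\E\,e\bigl((h-x_h)Y\bigr)
\]
when $x_h$ exists, and with $\mu_h(u)=0$ otherwise. Here $x_h=h$ if $h=p^t$.

Finally, a light sum of four elements of $\cP$ is zero by \eqref{eq:rule}. Hence
\[
\E\,y_u^4\ll\lambda^4\Bigl(1+\sum_{x_1+x_2+x_3+x_4=0}\ \prod_{r=1}^4|\kappa_u(x_r)|\Bigr).
\]
The terms with $x_1+x_2=0$ are determined by $(x_1,x_3)$, so they total at most $(2\pi L)^2$. Every other pair $(x_1,x_2)$ has at most $16$ completions by Lemma~\ref{lem:reps}, so the remaining terms total at most $16(2\pi L)^2$. Therefore $\E|y_u|^3\le(\E\,y_u^4)^{3/4}\ll\lambda^3L^{3/2}=1/L$.
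\end{proof}

\section{The structure theorem}\label{sec:switch}

\subsection{Random switching}

\begin{proposition}\label{prop:switch}
There are integers $T,L_0$ and a constant $c>0$, depending only on $p$, such that $L\ge L_0$ implies
\[
\nu(d)\le\frac n2-\frac{cn}{L^{5/6}}.
\]
\end{proposition}

\begin{proof}
We construct a random $j$ for which the left side of \eqref{eq:key} has large expectation. The proof has four parts.

\medskip
\noindent\textbf{Part (i): the construction.}
Write $\beta=\beta^+-\beta^-$, where each of $\beta^+,\beta^-$ is a sum of at most $T$ powers of $p$. Put $\tau=1/(10L)$. Choose $j_0$ as in Lemma~\ref{lem:sparse}. Independently, choose $S\subseteq\Z/n\Z$ by including each element independently with probability $\tau$. Set
\[
Y=d\Bigl(j_0+\sum_{u\in S}p^u\beta^-\Bigr).
\]
Let $y_u=y_u(Y)$, and let $\xi_u$ be the point of $[-\frac12,\frac12]$ nearest to $y_u$. Given $j_0$ and $S$, choose $S'\subseteq S$ by including each $u\in S$ independently with probability $\frac12+\xi_u$. At the positions in $S'$ we switch from $\beta^-$ to $\beta^+$:
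\[
j=j_0+\sum_{u\in S\setminus S'}p^u\beta^-+\sum_{u\in S'}p^u\beta^+,\qquad dj=Y+\sum_{u\in S'}p^u\alpha.
\]
By the subadditivity of $w$,
\begin{equation}\label{eq:cost}
\E\,w(j)\le k+T\tau n\le n\bigl(2L^{-9/10}+T/L\bigr).
\end{equation}
Replacing $(j_0,S)$ by $(pj_0,S+1)$ preserves its distribution and replaces $Y$ by $pY$. Since $y_{u+1}(pY)=y_u(Y)$, the elements $j$ and $pj$ have the same distribution. Consequently
\begin{equation}\label{eq:shift}
\E\,w(dj)=n\,\E\langle dj\rangle.
\end{equation}

\medskip
\noindent\textbf{Part (ii): expansion of $\E\,e(hdj)$.}
Fix $h$ with $1\le h\le L^2$, and put
\[
z_u=e(hp^u\alpha)-1,\qquad m=\sum_{u\in S}|z_u|,\qquad A_I=\prod_{v\in S\setminus I}\Bigl(1+\frac{z_v}2\Bigr)\quad(I\subseteq S).
\]
These quantities do not depend on $j_0$, and $|A_I|\le1$. Averaging over $S'$ gives
\[
\E[e(hdj)\mid j_0,S]=e(hY)F(1),\qquad\text{where}\quad F(t)=\prod_{u\in S}\Bigl(1+\bigl(\tfrac12+t\xi_u\bigr)z_u\Bigr).
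\]
For $0\le t\le1$, each factor of $F(t)$ is a convex combination of $1$ and $e(hp^u\alpha)$, so it has modulus at most $1$. Hence, by H\"older's inequality,
\[
|F'''(t)|\le\Bigl(\sum_{u\in S}|\xi_uz_u|\Bigr)^3\le m^2\sum_{u\in S}|z_u|\,|y_u|^3.
\]
We have $\xi_u=y_u$ unless $|y_u|>\frac12$. Therefore
\[
|\xi_u-y_u|\le4|y_u|^3,\qquad|\xi_u\xi_v-y_uy_v|\le2\bigl(|y_u|^3+|y_v|^3\bigr).
\]
Taylor's formula at $t=0$ now gives
\begin{align*}
F(1)={}&A_\emptyset+\sum_{u\in S}z_uA_{\{u\}}y_u+\sum_{\substack{\{u,v\}\subseteq S\\u\ne v}}z_uz_vA_{\{u,v\}}y_uy_v\\
&+O\Bigl((1+m)^2\sum_{u\in S}|z_u|\,|y_u|^3\Bigr).
\end{align*}
Multiply by $e(hY)$ and average over $j_0$ with $S$ fixed. Proposition~\ref{prop:moments} applies with $t_0=d\sum_{u\in S}p^u\beta^-$ and yields
\[
\E[e(hdj)\mid S]=\lambda\sum_{u\in S}z_uA_{\{u\}}\mu_h(u)+O\bigl((1+m)^3/L\bigr).
\]
The variable $m$ is a sum of independent variables with values in $[0,2]$. By Lemma~\ref{lem:weight}, its mean is at most $2\pi\tau\|h\alpha\|\le\|h\|\ll\log L$. Thus $\E(1+m)^3\ll\log^3L$, and
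\begin{equation}\label{eq:expansion}
\E\,e(hdj)=\lambda M_h+O\Bigl(\frac{\log^3L}L\Bigr),\qquad M_h=\E\sum_{u\in S}z_uA_{\{u\}}\mu_h(u).
\end{equation}

\medskip
\noindent\textbf{Part (iii): the terms $M_h$.}
If $h\notin\cH$ and $h$ is not a power of $p$, then $M_h=0$. If $h\in\cH$, then $|z_u|\le2$ gives
\[
|M_h|\le\tau\sum_u|c_u|\le\frac{2\pi}{10}<1.
\]
If $h=p^t$, then $z_u=c_{u+t}$ and $\mu_h(u)=-\frac\ii2\overline{z_u}$. By independence,
\[
M_h=-\frac\ii2\,\tau\sum_u|z_u|^2\prod_{v\ne u}\Bigl(1+\frac{\tau z_v}2\Bigr).
\]
The factors have modulus at most $1$, so each product differs from $1$ by at most $\frac\tau2\sum_v|z_v|\le\pi/10<\frac13$. Put $\sigma=\tau\sum_u|c_u|^2$. Lemma~\ref{lem:weight} gives
\[
\sigma_0:=\frac8{5(p+1)^2}\le\sigma\le2.
\]
Hence, for $h=p^t$,
\[
|M_h|\le2\qquad\text{and}\qquad\Re(\ii M_h)\ge\frac{\sigma_0}3.
\]

\medskip
\noindent\textbf{Part (iv): conclusion.}
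Apply Lemma~\ref{lem:minorant} with $D=L$ and insert \eqref{eq:expansion}. For each of the $O(\log L)$ powers $h$ of $p$ we have
\[
\Re(b_hM_h)\ge\frac{\sigma_0}{3\pi h}-\frac2L.
\]
Keeping only $h=1$ among these positive main terms, we obtain
\[
\E\langle dj\rangle-\frac12\ \ge\ \lambda\Bigl(\frac{\sigma_0}{3\pi}-\sum_{h\in\cH}\frac1h\Bigr)-O\Bigl(\frac{\log^4L}L\Bigr).
\]
By Lemma~\ref{lem:light}(iii), we can fix $T$ in terms of $p$ so that the sum over $\cH$ is at most $\sigma_0/(6\pi)$. Taking expectations in \eqref{eq:key} and using \eqref{eq:cost} and \eqref{eq:shift}, we find
\[
\frac n2-\nu(d)\ \ge\ n\Bigl(\frac{\sigma_0}{6\pi}L^{-5/6}-2L^{-9/10}-\frac TL-O\Bigl(\frac{\log^4L}L\Bigr)\Bigr).
\]
For large $L$ the first term dominates, which proves the proposition.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:structure}}

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
If $d$ is $\sqrt q$-divisible, then $\nu(d)\ge n/2$ by Lemma~\ref{lem:stick}. Proposition~\ref{prop:switch} forces $L<L_0$. This proves the first assertion with $C=\max(T,L_0)$.

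Now let $n$ be prime, and write $\beta=\sum_s\pm p^{a_s}$ with at most $C$ terms. Put $M=\lfloor n^{1/(C+1)}\rfloor$. By Dirichlet's approximation theorem, there are integers $r$ and $a_s'$ with
\[
1\le r\le M^C<n,\qquad ra_s\equiv a_s'\pmod n,\qquad|a_s'|\le n/M.
\]
Choose $r'$ with $rr'\equiv1\pmod n$, and let $\vartheta=p^{r'}\in\Z_N$. Then $\vartheta^r=p$ and $p^{a_s}=\vartheta^{a_s'}$. So $\beta$ is a unit multiple of $B(\vartheta)$, where $B\in\Z[X]$ has degree at most $2n/M$ and the absolute values of its coefficients add up to at most $C$.

The monic polynomial $X^r-p$ is irreducible. It does not divide $B$, because $\beta\ne0$. Hence the resultant of $X^r-p$ and $B$ is a nonzero integer, and its absolute value is at most $C^rp^{2n/M}$. Both polynomials vanish at $\vartheta$ modulo $\gcd(\beta,N)$, so $\gcd(\beta,N)$ divides the resultant. Since $r$ and $n/M$ are $O(n^{C/(C+1)})$, the second assertion follows.
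\end{proof}

\begin{remark}
Since $L\le(p-1)n$, Proposition~\ref{prop:switch} gives the same conclusion under the weaker hypothesis $V(d)\ge n/2-c'n^{1/6}$, for a suitable $c'>0$ depending only on $p$.
\end{remark}

\begin{example}
The table lists the known binary three-valued decimations, up to inversion and multiplication by powers of $2$; see~\cite{KatzSurvey}.
\begin{center}\small
\begin{tabular}{lll}
\toprule
Family&$d$&Condition\\
\midrule
Gold&$2^k+1$&$n/\gcd(n,k)$ odd\\
Kasami&$2^{2k}-2^k+1$&$n/\gcd(n,k)$ odd\\
Welch&$2^m+3$&$n=2m+1$\\
Niho&$2^{2k}+2^k-1$&$4k\equiv-1\pmod n$\\
Cusick--Dobbertin&$2^m+2^{(m+1)/2}+1$,\ \ $2^{m+1}+3$&$n=2m$, $m$ odd\\
\bottomrule
\end{tabular}
\end{center}
In each row $\|d\|\le3$, so we may take $\beta=1$. For the inverse decimation $d^{-1}$ we may take $\beta=d$ and $\alpha=1$. Every exponent $s(\sqrt q-1)+1$ satisfies the relation with $\alpha=\beta=\sqrt q+1$. This last example shows that $\beta$ cannot be required to be a unit: there are exponentially many such exponents, but only polynomially many quotients of residues of bounded signed weight.
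\end{example}

\section{Enumeration of the $\sqrt q$-divisible exponents}\label{sec:count}

A relation $d\beta=\alpha$ leaves $\gcd(\beta,N)$ possibilities for $d$, and this number can be large when $n$ is composite. For counting we therefore use a second relation. Its right side is longer, but its multiplier is simple enough for the greatest common divisor to be analysed for every $n$.

Let $\cD_n$ be the set of $d\in\Z_N$ such that $w(j)+w(-dj)\ge n/2$ for all $j\ne0$. By Lemma~\ref{lem:stick}, $A(n)\le|\cD_n|$. In the next two statements $n$ is sufficiently large, and $\ell=\lceil\sqrt n\,\rceil$. Let $\Gamma$ be the set of nonzero residues
\begin{equation}\label{eq:gamma}
\gamma=hp^a+h',\qquad0\le h\le n^6,
\end{equation}
where the integer $h'$ is a sum of at most two terms $\pm p^u$ with $0\le u<\ell$. Then $|\Gamma|\le n^{O(1)}$.

\subsection{A relation with a simple multiplier}

\begin{proposition}\label{prop:window}
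For every $d\in\cD_n$ there is $\gamma\in\Gamma$ with $\|d\gamma\|\ll n^{3/4}\log n$.
\end{proposition}

\begin{proof}
Take $b_h$ from Lemma~\ref{lem:minorant} with $D=n^3$. Define real functions on $\Z_N$ by
\[
f(t)=\sum_a\Re\sum_{h=1}^{n^6}b_h\,e(hp^at),\qquad U(t)=\frac\ii2\sum_{u=0}^{\ell-1}\bigl(e(p^ut)-e(-p^ut)\bigr).
\]
Put $k=\lfloor\sqrt\ell/5\rfloor$ and
\[
\Phi=\bigl(1+U/\sqrt\ell\bigr)^2\bigl(k+n^{-2}-f\bigr).
\]
Let $j_0$ be as in Lemma~\ref{lem:sparse} for this $k$. By Lemma~\ref{lem:minorant} and \eqref{eq:key},
\[
f(dj_0)\le w(dj_0)-\frac n2+n^{-2}\le k+n^{-2}.
\]
Hence $\E\,\Phi(dj_0)\ge0$.

We next compute the constant Fourier coefficient of $\Phi$. Write $[\,\cdot\,]$ for the average over $\Z_N$. Then $[U]=[f]=0$ and $[U^2]=\ell/2$. For $1\le h\le n^6$, the equation $hp^a=\pm p^u$ in $\Z_N$ forces the plus sign and $h=p^t$. For each such $h$ there are $\ell$ solutions $(a,u)$. Therefore
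\[
[fU]=\ell\sum_{p^t\le n^6}\Re\Bigl(-\frac\ii2\,b_{p^t}\Bigr)\ge\frac\ell{2\pi}-o(1).
\]
The Fourier coefficients of $U^2$ are real, and their absolute values add up to at most $\ell^2$. Since $|\Re b_h|\le n^{-3}$, we get $|[fU^2]|\le n\cdot n^{-3}\ell^2=o(1)$. Altogether,
\[
[\Phi]\le\frac{3k}2-\frac{\sqrt\ell}\pi+o(1)\le-1,
\]
because $\frac3{10}<\frac1\pi$.

The nonzero frequencies of $\Phi$ lie in $\Gamma\cup(-\Gamma)$, and the absolute values of its Fourier coefficients add up to at most $n^2$. As $\E\,\Phi(dj_0)\ge0$, some $\gamma\in\Gamma$ has $|\E\,e(\gamma dj_0)|\ge n^{-2}$. Lemma~\ref{lem:sparse} then gives $\|d\gamma\|\ll(n/k)\log n\ll n^{3/4}\log n$.
\end{proof}

\begin{lemma}\label{lem:gcd}
Every $\gamma\in\Gamma$ satisfies at least one of the following:
\begin{enumerate}
\item $\gcd(\gamma,N)\le\exp(O(n^{3/4}))$;
\item $n$ is even and $\gcd(\gamma,N)\le n^6(\sqrt q+1)$;
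\item there is a proper divisor $m$ of $n$ such that at most $n^7$ elements $x\in\Z_N$ satisfy both $\gamma x=0$ and $x\equiv0\pmod{p^m-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\gamma$ as in \eqref{eq:gamma}, and put $g=\gcd(\gamma,N)$. If $h=0$ or $h'=0$, then (i) holds. Assume that $hh'\neq0$. By Dirichlet's theorem there are integers $r,b$ with
\[
1\le r\le\lceil n^{1/4}\rceil,\qquad ra\equiv b\pmod n,\qquad|b|\le n^{3/4}.
\]
Raising $hp^a\equiv-h'\pmod g$ to the power $r$ gives $h^rp^b\equiv(-h')^r\pmod g$. If the two sides are different rational numbers, then
\[
g\le2p^{|b|}\max(h,|h'|)^r\le\exp(O(n^{3/4})),
\]
which is (i). Otherwise $h'/h=\pm p^t$ for an integer $t$. Then $\gamma$ is a unit multiple of $h(p^s\pm1)$ for some $s$ with $1\le s\le n$. Put $m=\gcd(s,n)$.

Suppose the sign is plus, and let $g'=\gcd(p^s+1,N)$, so that $g\le hg'$. If $n/m$ is odd, then $p^{sn/m}$ is congruent to both $1$ and $-1$ modulo $g'$. Thus $g'\le2$, and (i) holds. If $n/m$ is even, then $s/m$ is odd and $g'$ divides $p^{2m}-1$. Hence $p^m\equiv p^s\equiv-1\pmod{g'}$, and (ii) holds.

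Suppose the sign is minus. Then $m<n$, since $\gamma\ne0$. Let $x$ be as in (iii). From $\gamma x=0$ we get $(p^m-1)hx=0$. From $x\equiv0\pmod{p^m-1}$ we get $Mx=0$, where $M=N/(p^m-1)$. Since $M\equiv n/m\pmod{p^m-1}$, it follows that $(n/m)hx=0$. This equation has at most $n^7$ solutions.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:count}}

\begin{proof}[Proof of Theorem~\ref{thm:count}]
We first note that reduction modulo $p^m-1$ maps $\cD_n$ into $\cD_m$ whenever $m\mid n$. Indeed, multiplication by $N/(p^m-1)$ embeds $\Z_{p^m-1}$ in $\Z_N$, commutes with multiplication by $d$, and multiplies $w$ by $n/m$.

Let $n$ be large. By Proposition~\ref{prop:window}, every $d\in\cD_n$ satisfies one of at most $\exp(O(n^{3/4}\log^2n))$ equations $d\gamma=\alpha$ with $\gamma\in\Gamma$. Fix one such equation. It has at most $\gcd(\gamma,N)$ solutions, and this number is bounded in cases (i) and (ii) of Lemma~\ref{lem:gcd}. In case (iii), at most $n^7$ solutions lie in each residue class modulo $p^m-1$, so at most $n^7|\cD_m|$ solutions lie in $\cD_n$.

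If $n$ is even, then $|\cD_m|\le p^m\le\sqrt q$ for every proper divisor $m$. This gives the upper bound in part (ii) of the theorem. If $n$ is odd, case (ii) of the lemma does not arise, and
\[
\log|\cD_n|\le O(n^{3/4}\log^2n)+\max_{m\mid n,\ m<n}\log|\cD_m|.
\]
Each proper divisor is odd and at most $n/3$, so iterating this inequality proves part (i). Bounded values of $n$ are absorbed by the implied constants.

For the lower bound in (ii), consider $d=s(\sqrt q-1)+1$ with $s$ taken modulo $\sqrt q+1$. These exponents are distinct modulo $N$. Such a $d$ is coprime to $N$ exactly when $2s-1$ is coprime to $\sqrt q+1$, and at least $\varphi(\sqrt q+1)$ values of $s$ have this property. The corresponding exponents are $\sqrt q$-divisible by Lemma~\ref{lem:classes}(i).

Finally, if $N$ is prime, then the element $\beta$ in Theorem~\ref{thm:structure} is a unit and $d=\alpha/\beta$. There are at most $(2n+1)^{2C}$ such quotients, which proves (iii).
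\end{proof}

\section{Conclusion}\label{sec:conclusion}

Divisibility of the Weil sums by $\sqrt q$ forces a relation $d\beta=\alpha$ with boundedly many signed digits, whatever the degree of the field. It also leaves only $q^{o(1)}$ exponents in odd degree and $q^{1/2+o(1)}$ in even degree. In particular, a three-valued decimation or planar monomial that has not yet been discovered must satisfy a relation of the same kind as the known ones.

Three problems remain. The first is to decide which short relations actually give three-valued decimations, as the full classification requires. The second is to prove a polynomial bound in every odd degree. The Gold exponents and their multiples by powers of $2$ already give $n\varphi(n)/2$ examples for $p=2$, and the obstacle to a polynomial upper bound is that $\beta$ may share a factor with $q-1$. The third concerns even degree, where our count does not separate the three-valued decimations from the much larger class of Niho exponents.

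\section{Appendix}

\noindent\textbf{Proof of Lemma~\ref{lem:weight}.}
We have $|e(s+t)-1|\le|e(s)-1|+|e(t)-1|$. So the first inequality reduces to $t=\pm p^u$, where
\[
\sum_a|e(p^at)-1|\le2\pi\sum_{a=0}^{n-1}\frac{p^a}N=\frac{2\pi}{p-1}.
\]
For the second, let $x_a\in(-\frac12,\frac12]$ be congruent to $p^at/N$ modulo $1$. The numbers $\epsilon_a=px_a-x_{a+1}$ are integers, and
\[
\sum_{a=0}^{n-1}\epsilon_ap^{n-1-a}=Nx_0\equiv t\pmod N.
\]
Hence $\|t\|\le\sum_a|\epsilon_a|\le\sum_a\epsilon_a^2\le(p+1)^2\sum_ax_a^2$. It remains to note that $|e(p^at)-1|=2|\sin\pi x_a|\ge4|x_a|$.\hfill$\square$

\medskip
\noindent\textbf{Proof of Lemma~\ref{lem:reps}.}
Consider a vanishing sum in $\Z_N$ of at most four terms $\pm p^a$. After multiplication by a power of $p$, all exponents lie in $[0,3n/4]$. For large $n$ the sum then vanishes in $\Z$. Applied to two terms, this gives $|\cP|=2n$.

Suppose that $x_1+x_2=x_3+x_4\ne0$ with all $x_r\in\cP$, and regard this as an identity in $\Z$ as above. If a proper subsum of $x_1+x_2-x_3-x_4$ vanishes, then $x_3\in\{x_1,x_2\}$. Otherwise, order the four exponents as $a_1\le\dots\le a_4$. For $r\le3$, the sum of the first $r$ terms is nonzero, is divisible by $p^{a_{r+1}}$, and has absolute value at most $3p^{a_r}$. Hence $a_{r+1}-a_r\le1$, so the exponent of $x_3$ is within $3$ of that of $x_1$. For given $(x_1,x_2)$ there are thus at most $2+14$ choices of $x_3$, and $x_3$ determines $x_4$.\hfill$\square$

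\medskip
\noindent\textbf{Proof of Lemma~\ref{lem:minorant}.}
Put $\delta=1/D$. Let $g$ be the continuous function of period $1$ which equals $x-\frac12$ on $[0,1-\delta]$ and is linear on $[1-\delta,1]$. Then $g(x)\le x-\frac12$ on $[0,1)$, and $g$ has mean $-\delta/2$. Its derivative is $1$ on the first interval and $1-1/\delta$ on the second. It follows that
\[
g(x)=-\frac\delta2+\Re\sum_{h\ge1}b_he^{2\pi\ii hx},\qquad b_h=\frac\ii{\pi h}\cdot\frac1\delta\int_0^\delta e^{2\pi\ii hy}\,dy.
\]
This gives $|b_h|\le1/(\pi h)$, $|b_h-\ii/(\pi h)|\le\delta$ and $|b_h|\le1/(\pi^2\delta h^2)$. By the last bound, the terms with $h>D^2$ contribute at most $\delta/\pi^2<\delta/2$.\hfill$\square$

\medskip
\noindent\textbf{Proof of Lemma~\ref{lem:sparse}.}
Let $j_0=\sum_{r=1}^k\eta_rp^{u_r}$, where the $\eta_r\in\{0,1\}$ and the $u_r\in\Z/n\Z$ are uniform and independent. The first two properties are clear. With $z=\frac1n\sum_ae(p^at)$ we have $\E\,e(tj_0)=\bigl(\frac{1+z}2\bigr)^k$. Since $|z|\le1$, Lemma~\ref{lem:weight} gives
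\[
\Bigl|\frac{1+z}2\Bigr|^2\le\frac{1+\Re z}2=1-\frac1{4n}\sum_a|e(p^at)-1|^2\le\exp\Bigl(-\frac{4\|t\|}{(p+1)^2n}\Bigr).
\]
Raising this to the power $k/2$ completes the proof.\hfill$\square$

\begin{thebibliography}{99}\small

\bibitem{AS} N. Alon and J. H. Spencer, \emph{The Probabilistic Method}, 4th ed., Wiley, 2016.

\bibitem{CCD} A. Canteaut, P. Charpin and H. Dobbertin, Weight divisibility of cyclic codes, highly nonlinear functions on $\F_{2^m}$, and crosscorrelation of maximum-length sequences, \emph{SIAM J. Discrete Math.} 13 (2000), 105--138.

\bibitem{CDG} F. R. K. Chung, P. Diaconis and R. L. Graham, Random walks arising in random number generation, \emph{Ann. Probab.} 15 (1987), 1148--1165.

\bibitem{DFHR} H. Dobbertin, P. Felke, T. Helleseth and P. Rosendahl, Niho type cross-correlation functions via Dickson polynomials and Kloosterman sums, \emph{IEEE Trans. Inform. Theory} 52 (2006), 613--627.

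\bibitem{Helleseth} T. Helleseth, Some results about the cross-correlation function between two maximal linear sequences, \emph{Discrete Math.} 16 (1976), 209--232.

\bibitem{HKL} T. Helleseth, D. J. Katz and C. Li, The resolution of Niho's last conjecture concerning sequences, codes, and Boolean functions, \emph{IEEE Trans. Inform. Theory} 67 (2021), 6952--6962.

\bibitem{HM} F. Hernando and G. McGuire, Proof of a conjecture on the sequence of exceptional numbers, classifying cyclic codes and APN functions, \emph{J. Algebra} 343 (2011), 78--92.

\bibitem{HX} H. D. L. Hollmann and Q. Xiang, A proof of the Welch and Niho conjectures on cross-correlations of binary m-sequences, \emph{Finite Fields Appl.} 7 (2001), 253--286.

\bibitem{KatzDiv} D. J. Katz, Divisibility of Weil sums of binomials, \emph{Proc. Amer. Math. Soc.} 143 (2015), 4623--4632.

\bibitem{KatzSurvey} D. J. Katz, Weil sums of binomials: properties, applications, and open problems, arXiv:1805.10452.

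\bibitem{KLLS} D. J. Katz, P. Langevin, S. Lee and Y. Sapozhnikov, The $p$-adic valuations of Weil sums of binomials, \emph{J. Number Theory} 181 (2017), 1--26.

\bibitem{Kolsch} L. K\"olsch, The Walsh spectrum of the Dobbertin APN function, arXiv:2611.18907.

\bibitem{LL} G. Leander and P. Langevin, On exponents with highly divisible Fourier coefficients and conjectures of Niho and Dobbertin, in \emph{Algebraic Geometry and Its Applications}, World Scientific, 2008, 410--418.

\bibitem{Niho} Y. Niho, \emph{Multi-valued cross-correlation functions between two maximal linear recursive sequences}, Ph.D. thesis, University of Southern California, 1972.

\bibitem{Tiet} A. Tiet\"av\"ainen, An upper bound on the covering radius as a function of the dual distance, \emph{IEEE Trans. Inform. Theory} 36 (1990), 1472--1474.

\bibitem{Wash} L. C. Washington, \emph{Introduction to Cyclotomic Fields}, 2nd ed., Springer, 1997.

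\bibitem{XLZH} Y. Xia, C. Li, X. Zeng and T. Helleseth, Correlation distribution for a class of Niho exponents via self-conjugate-reciprocal polynomials and Kloosterman sums, arXiv:2611.17506.

\bibitem{XY} M. Xiong and H. Yan, The cross-correlation distribution of the Niho-type decimation $d=4(2^m-1)+1$, arXiv:2609.04683.

\bibitem{Zieve} M. E. Zieve, Planar functions and perfect nonlinear monomials over finite fields, \emph{Des. Codes Cryptogr.} 75 (2015), 71--80.

\end{thebibliography}

\end{document}
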